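# Catching $k$ grid points: a short proof and a faster algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled, Harb and He studied the convex polygons of minimum perimeter that contain exactly $k$ points of $\mathbb Z^2$. They proved that the boundary of such a polygon lies in an annulus of width $O(k^{1/6})$, contains $\Theta(k^{1/3})$ lattice points, and has longest edge $\Theta(k^{1/4})$. They also computed one in $O(k^{29/18+o(1)})$ time. We give a short, self-contained proof of all these statements. Our algorithm is a plain knapsack recurrence, and it runs in $O(k^{53/36})=O(k^{1.473})$ time.

## 1. Introduction

Call a convex polygon *optimal for $k$* if it has minimum perimeter among those containing exactly $k$ points of $\mathbb Z^2$. Write $L_k$ for this perimeter.

**Theorem.** *Let $k$ be sufficiently large, and let $P$ be any optimal polygon for $k$.*

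- **(a)** *$P$ lies between two concentric discs of radii $\sqrt{k/\pi}\pm O(k^{1/6})$, and $2\sqrt{\pi k}-O(k^{-1/6})\le L_k\le 2\sqrt{\pi k}$.*
- **(b)** *$P$ has $\Theta(k^{1/3})$ vertices and $\Theta(k^{1/3})$ boundary lattice points.*
- **(c)** *The longest edge of $P$ has length $\Theta(k^{1/4})$.*
- **(d)** *$L_{k+1}-L_k=\Theta(k^{-1/2})$.*
- **(e)** *An optimal polygon can be computed deterministically in $O(k^{53/36})$ time.*

As in [HHH], computing, adding and comparing Euclidean lengths takes unit time. Bounded values of $k$ are handled by exhaustive search.

**Previous results.** The dynamic programs of [DDG, EORW, EE], adapted to the grid, take $O(k^3)$ time. Har-Peled, Harb and He [HHH] proved (a)–(c), and proved (e) with exponent $58/36+o(1)$. To our knowledge, theirs is the only previous proof and the best previous running time.

Their structural proof uses Bonnesen's inequality, the isoperimetric inequality for polygons, Farey sequences, several simultaneous exchanges, and two bootstrapping arguments. Their algorithm uses a visibility graph, a sliding argument to locate the centre, and monotone queues stored in segment trees over residue classes.

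**What is new.** Part (d) and the exponent in (e) are new. The simplification comes from three observations.

1. *Every* finite lattice set with hull perimeter $L>0$ has a point whose deletion saves $\Omega(1/L)$ (Lemma 1). This needs no information about the shape, so it removes the bootstrapping. We also never delete and insert points in the same polygon.
2. All edge directions of optimal polygons lie in one explicit set of size $O(k^{1/3})$ (Corollary 4). Selecting edges in angular order makes convexity automatic, and each state of the dynamic program has only two predecessors.
3. One Fourier estimate gives the annulus, the lower bound on the number of vertices, and the position of each edge (Lemma 5).

**What is borrowed.** From [HHH] we take, and reprove, the averaging bound on $L_k$, the idea of combining Pick's theorem with isoperimetric stability, the trapezoid insertion, and the removal of an extreme row. Starting on a long axis-parallel edge and confining the point count to a window are also their ideas. Counting and sorting edge vectors goes back to Jarník [J], and the Fourier computation is Hurwitz's [H]. The auxiliary polygon in Lemma 1 is a 2-set polytope in the sense of [EVW].

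## 2. Preliminaries

We write $f\lesssim g$ for $f=O(g)$. All constants are absolute. Put
$$R=\sqrt{k/\pi},\qquad \tau_\theta=(\cos\theta,\sin\theta),\qquad \nu_\theta=(\sin\theta,-\cos\theta).$$
Boundaries run counterclockwise, so an edge with direction $\tau_\theta$ has outer normal $\nu_\theta$.

Let $\operatorname{per}(S)$ be the perimeter of the convex hull of $S$, where a segment counts twice. Besides Parseval's identity, we use three textbook facts.

- *Cauchy's formula:* $\operatorname{per}(S)=\int_0^{2\pi}\max_{x\in S}\langle x,\nu_\theta\rangle\,d\theta$. In particular, perimeter is strictly monotone under inclusion of compact convex sets.
- The hull of a closed curve has perimeter at most the length of the curve.
- *Pick's theorem:* a lattice polygon of area $A$ containing $n$ lattice points, $b$ of them on the boundary, satisfies $2A+b=2n-2$.

The minimum of $\operatorname{per}(S)$ over $k$-element sets $S\subset\mathbb Z^2$ increases strictly with $k$, since deleting a hull vertex shrinks the hull. So the hull of a minimizing set contains no further lattice point. Hence this minimum is $L_k$, and the optimal polygons are exactly these hulls.

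A disc of radius $R$ with a uniformly random centre in $[0,1)^2$ contains $k$ lattice points on average. Some such disc contains at least $k$, so
$$L_k\le 2\pi R. \tag{1}$$
In particular, optimal polygons are not segments when $k$ is large.

Among distinct nonzero lattice vectors, the $j$-th shortest has length at least $\sqrt j/3$. Thus any $N$ such vectors $w$ satisfy
$$\sum|w|\gtrsim N^{3/2},\qquad \sum|w|^{-1}\lesssim N^{1/2},\qquad \sum|w|^{-3/2}\lesssim N^{1/4}. \tag{2}$$
The first inequality, applied to edge vectors, gives *Jarník's bound*: a convex lattice polygon of perimeter at most $L$, where $L\ge1$, has $O(L^{2/3})$ vertices.

## 3. Deleting a point

**Lemma 1.** *Let $S\subset\mathbb Z^2$ be finite, with $|S|\ge2$ and $L=\operatorname{per}(S)$. Then some $x\in S$ satisfies*
$$\operatorname{per}(S)-\operatorname{per}(S\setminus\{x\})\gtrsim 1/L.$$

*Proof.* For all but finitely many $\theta$, the values of $\langle\cdot,\nu_\theta\rangle$ on $S$ are distinct. Let $x_\theta$ and $y_\theta$ be the points with the largest and second largest value, and put $w_\theta=x_\theta-y_\theta$. Deleting $x$ lowers the maximum by $\langle w_\theta,\nu_\theta\rangle$ if $x=x_\theta$, and otherwise leaves it unchanged. By Cauchy's formula,
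$$\sum_{x\text{ a hull vertex}}\bigl(\operatorname{per}(S)-\operatorname{per}(S\setminus\{x\})\bigr)=\int_0^{2\pi}\langle w_\theta,\nu_\theta\rangle\,d\theta. \tag{3}$$

The lattice polygon $Q=\operatorname{conv}\{x+y: x,y\in S,\ x\ne y\}$ lies in $2\operatorname{conv}S$, so its perimeter is at most $2L$. By Jarník's bound, $\operatorname{conv}S$ and $Q$ each have at most $N$ vertices, for some $N\lesssim L^{2/3}$. Their extreme vertices in direction $\nu_\theta$ are $x_\theta$ and $x_\theta+y_\theta$. Each of these changes at most $N$ times as $\theta$ goes round the circle. Therefore $w_\theta$ takes at most $2N$ values.

For fixed $w\neq0$, the set of $\theta$ with $|\langle w,\nu_\theta\rangle|\le\varepsilon$ has measure at most $2\pi\varepsilon/|w|$. By (2), the integrand in (3), which is positive, exceeds $\varepsilon$ outside a set of measure $O(\varepsilon\sqrt N)$. Taking $\varepsilon$ to be a small constant times $N^{-1/2}$ shows that the integral is $\gtrsim N^{-1/2}$. The sum in (3) has at most $N$ terms, so one of them is $\gtrsim N^{-3/2}\gtrsim1/L$. ∎

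Lemma 1 and (1) give $L_{n+1}-L_n\gtrsim n^{-1/2}$ for all $n\ge1$, which is the lower bound in (d). We can therefore fix $X=C_0R$, with $C_0$ an absolute constant, such that
$$L_{k+j}-L_k\ge 2j/X\qquad(0\le j\le k). \tag{4}$$

From now on $k$ is large and $P$ is optimal for $k$. It has area $A$, $v$ vertices and $b$ boundary lattice points.

## 4. A short list containing all edges

Let $u$ be a primitive lattice vector, that is, one with coprime coordinates. The lattice vectors $z$ with $\det(z,u)=\pm1$ lie on two lines parallel to $u$, at distance $1/|u|$ from the origin. On each line they are spaced $|u|$ apart. Let $z(u)$ be a shortest one, so that $1\le|z(u)|\le2|u|$. Define the *weight* of $u$ as
$$\omega(u)=|u|^2\,|z(u)|.$$

**Lemma 2.** *For $Y\ge1$, there are $O(Y^{2/3})$ primitive vectors of weight at most $Y$.*

*Proof.* If $\omega(u)\le Y$ and $z=z(u)$, then $|z|^3\le4Y$. So there are $O(Y^{2/3})$ choices of $z$. Given $z$, the vector $u$ lies on one of two lines with spacing $|z|$, and $|u|\le\sqrt{Y/|z|}$. This leaves $O(1+Y^{1/2}|z|^{-3/2})$ choices of $u$. By (2), the total is $O(Y^{2/3}+Y^{1/2}Y^{1/6})=O(Y^{2/3})$. ∎

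**Lemma 3.** *Let $mu$ be an edge vector of $P$, with $u$ primitive and $m\geq1$. For every integer $0\le i<m/2$,*
$$L_{k+m-2i}-L_k\le\frac{2}{\max\{\omega(u),\ i|u|^3\}}.$$

*Proof.* Let the edge run from $0$ to $mu$, and put $d=|u|$. Consider the parallel lattice line at distance $1/d$ outside $P$. On it, choose the lattice point $w$ whose orthogonal projection lies in the segment $[0,u)$. Replace the edge by the path
$$0\ \to\ w+iu\ \to\ w+(m-1-i)u\ \to\ mu .$$
The hull of the new closed curve contains $P$ and the $m-2i$ new lattice points on the middle step.

The projections of the three steps on the direction of $u$ are nonnegative and sum to $md$. The middle step is as long as its projection. If $e$ is either of the other steps, then $\det(e,u)=\pm1$, and its projection $a$ is at least $id$. Hence $|e|\ge\max\{|z(u)|,id\}$, and
$$|e|-a=\frac{d^{-2}}{|e|+a}\le\frac1{d^2|e|}\le\frac1{\max\{\omega(u),\,id^3\}}.$$
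Adding the two excesses proves the lemma. ∎

Define
$$U=\{u\text{ primitive}:\omega(u)\le X\},\qquad M(u)=2+3\Bigl\lfloor\sqrt{X/|u|^3}\Bigr\rfloor .$$

**Corollary 4.** *Every edge vector of $P$ has the form $mu$ with $u\in U$ and $1\le m\le M(u)$. Every edge has length $O(\sqrt R)$, and*
$$b\le\sum_{u\in U}M(u)\lesssim R^{2/3}.$$

*Proof.* Compare Lemma 3 with (4), noting that $m\le k$. Taking $i=0$ gives $\omega(u)\le X$. Taking $i=\lfloor m/3\rfloor$, for which $m-2i\ge i$, gives $i^2|u|^3\le X$. Thus $m\le3i+2\le M(u)$.

Since $|u|^2\le\omega(u)\le X$, the edge has length at most $2|u|+3\sqrt{X/|u|}\le5\sqrt X$.

Finally, $b$ is the sum of the multiplicities $m$, and different edges have different $u$. Lemma 2 and (2) give $\sum_{u\in U} M(u)\lesssim|U|+X^{1/2}|U|^{1/4}\lesssim X^{2/3}$. ∎

## 5. Roundness

**Lemma 5.** *We have $L_k=2\pi R-O(R^{-1/3})$ and $v\gtrsim R^{2/3}$. Moreover, there is a point $c$ such that, whenever $p\in P$ maximizes $\langle\cdot,\nu_\theta\rangle$ over $P$,*
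$$\langle p-c,\nu_\theta\rangle=R+O(R^{1/3}),\qquad \langle p-c,\tau_\theta\rangle=O(R^{5/9}). \tag{5}$$

*Proof.* Let $h(\theta)=\max_{p\in P}\langle p-c,\nu_\theta\rangle$. Moving $c$ adds an arbitrary combination of $\cos\theta$ and $\sin\theta$ to $h$. Choose $c$ so that these two Fourier coefficients vanish.

Each vertex $p$ is the maximizer on an interval of $\theta$ whose length is its exterior angle. On this interval, $h'=\langle p-c,\tau_\theta\rangle$ and $h''=-h$. At the direction $\theta_j$ of an edge of length $\ell_j$, the derivative $h'$ jumps up by $\ell_j$. Integrating by parts over $[0,2\pi]$ gives
$$\int(h^2-h'^2)=\sum_j h(\theta_j)\ell_j=2A .$$

By Cauchy's formula, $g=h-L_k/(2\pi)$ has mean zero. It has no first harmonics either, so Parseval's identity gives $\int g^2\le\frac14\int h'^2$. Using (1), Pick's theorem and Corollary 4, we obtain
$$\frac{3\pi}2\int h'^2\ \le\ 2\pi\int(h'^2-g^2)\ =\ L_k^2-4\pi A\ \le\ (2\pi R)^2-4\pi A\ =\ 2\pi(b+2)\ \lesssim\ R^{2/3}. \tag{6}$$
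All the claims follow from this estimate.

*Perimeter and radial position.* By (6), $0\le(2\pi R)^2-L_k^2\lesssim R^{2/3}$, so $L_k=2\pi R-O(R^{-1/3})$. Since $g$ vanishes somewhere, Cauchy–Schwarz gives $|g|\le\int|h'|\lesssim R^{1/3}$. Thus $h=R+O(R^{1/3})$. In particular, between its upward jumps, $h'$ decreases at a rate between $R/2$ and $2R$.

*Vertices.* For a vertex with exterior angle $\alpha$, it follows that $|h'|\ge R\alpha/8$ on at least half of its interval. The $v$ exterior angles sum to $2\pi$, so
$$R^{2/3}\gtrsim\int h'^2\gtrsim R^2\sum\alpha^3\gtrsim R^2/v^2 .$$
Hence $v\gtrsim R^{2/3}$.

*Tangential position.* Suppose a one-sided derivative of $h$ at $\theta$ has absolute value $T$. Then $T\le\max_{p\in P}|p-c|\le2R$. Moreover, $|h'|\ge T/2$ on an interval of length $T/(4R)$. This interval lies to the right of $\theta$ if the derivative is positive, and to the left if it is negative. By (6), $T^3/R\lesssim R^{2/3}$, so $T\lesssim R^{5/9}$. For any maximizer $p$, the number $\langle p-c,\tau_\theta\rangle$ lies between the two one-sided derivatives, which completes (5). ∎

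The estimate $h=R+O(R^{1/3})$ says that $P$ lies between discs of radii $R\pm O(R^{1/3})$ about $c$. This proves **(a)**. The inequalities $R^{2/3}\lesssim v\le b\lesssim R^{2/3}$ prove **(b)**.

Since $P$ has $\gtrsim R^{2/3}$ distinct edge directions, Lemma 2 shows that one of them has weight $\gtrsim R$. Lemma 3 with $i=0$ then gives
$$L_{k+1}-L_k\le L_{k+m}-L_k\lesssim1/R.$$
This completes **(d)**. Part **(c)** follows from Corollary 4 and the next lemma.

**Lemma 6.** *$P$ has a horizontal bottom edge of length $\gtrsim\sqrt R$.*

*Proof.* Let the lowest row of $P$ contain $\lambda+1$ lattice points, so $0\le\lambda\lesssim\sqrt R$. Cut $P$ along the next row and keep the upper part, which contains $k-\lambda-1$ lattice points.

The piece removed is a trapezoid of height $1$, or a triangle if $\lambda=0$. Let $\beta_1,\beta_2\in(0,\pi)$ be the angles between its legs and the outward extensions of its bottom side. The cut shortens the perimeter by
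$$\sum_{j=1}^2\Bigl(\frac1{\sin\beta_j}-\cot\beta_j\Bigr)=\sum_{j=1}^2\frac{\sin\beta_j}{1+\cos\beta_j}\ge\frac{\sin\beta_1}2 .$$
The edge of $P$ containing the first leg rises by at least $1$ and has length $O(\sqrt R)$. So $\sin\beta_1\gtrsim R^{-1/2}$. Summing (d) over $\lambda+1$ consecutive indices, we get
$$R^{-1/2}\lesssim L_k-L_{k-\lambda-1}\lesssim(\lambda+1)/R .$$
Hence $\lambda\gtrsim\sqrt R$. ∎

## 6. The algorithm

**A knapsack formulation.** List $M(u)$ copies of each $u\in U$, sorted by angle in $[0,2\pi)$. Append another $M((1,0))$ copies of $(1,0)$, with angle $2\pi$, so that a walk may start in the middle of the bottom edge. Call the list $u_1,\dots,u_N$ and its angles $\theta_1\le\dots\le\theta_N$. By Corollary 4, $N\lesssim R^{2/3}$. The list can be built in $O(k)$ time by testing all pairs $u,z$ of length at most $2\sqrt X$.

A starting point $a\in\mathbb Z^2$ and a subset $I\subseteq\{1,\dots,N\}$ determine a sequence of *states*. Put $(p_0,s_0)=(a,0)$ and
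$$(p_i,s_i)=\begin{cases}\bigl(p_{i-1}+u_i,\ \ s_{i-1}+\det(p_{i-1},u_i)+1\bigr)&\text{if } i\in I,\\[2pt] (p_{i-1},s_{i-1})&\text{otherwise.}\end{cases}$$

Suppose $p_N=a$. The chosen vectors sum to zero and are in angular order, so they trace a convex polygon of perimeter $\sum_{i\in I}|u_i|$. The determinants add up to twice its area, and $|I|$ is its number of boundary lattice points. By Pick's theorem, it contains exactly $s_N/2+1$ lattice points. This last formula also holds if it degenerates to a segment or a point. Thus:

> Every subset ending in the state $(a,2k-2)$ yields a convex polygon containing exactly $k$ lattice points.

We now show that few starting points and few states suffice to find an optimal one. Below, $C$ is a sufficiently large absolute constant.

**Starting points.** Translate $P$ by a lattice vector so that its bottom edge lies on the line $y=-\lfloor R\rfloor$ and the first coordinate of $c$ lies in $[0,1)$. By (5) at $\theta=0$, we have $|c|\lesssim R^{1/3}$. So (5) remains true with $c$ replaced by the origin. In particular, the bottom edge lies in the strip $|x|\le CR^{5/9}$.

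By Lemma 6, this edge has length at least $q=\lfloor\gamma\sqrt R\rfloor$ for an absolute constant $\gamma>0$. It therefore contains one of the points
$$a=(jq,-\lfloor R\rfloor),\qquad j\in\mathbb Z,\quad |jq|\le CR^{5/9}. \tag{7}$$
There are $O(R^{5/9-1/2})=O(R^{1/18})$ such points.

**Admissible states.** Given $a$, call $(p,s)\in\mathbb Z^2\times\mathbb Z$ *admissible at step $i$* if
$$|\langle p,\nu_{\theta_i}\rangle-R|\le CR^{1/3},\qquad |\langle p,\tau_{\theta_i}\rangle|\le CR^{5/9},\qquad |s-R^2\varphi|\le CR^{4/3}. \tag{8}$$
Here $\varphi\in[0,2\pi]$ is the counterclockwise angle from $a$ to $p$ about the origin. Both $0$ and $2\pi$ are allowed if $p$ lies on the ray through $a$.

The first two conditions confine $p$ to a rectangle with $O(R^{1/3+5/9})=O(R^{8/9})$ lattice points. The third leaves $O(R^{4/3})$ values of $s$ for each $p$. So each step has $O(R^{20/9})$ admissible states.

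Now take a point $a$ from (7) on the bottom edge of $P$, and walk round $P$ from $a$ in primitive steps. By Corollary 4, this walk is given by a subset $I$, and it ends in $(a,2k-2)$. We claim that $(p_i,s_i)$ is admissible at step $i$ for every $i\ge1$.

The steps before $p_i$ have angle at most $\theta_i$, and those after it have angle at least $\theta_i$. So $p_i$ maximizes $\langle\cdot,\nu_{\theta_i}\rangle$ over $P$, and (5) gives the first two conditions.

Next, $s_i$ is the number of steps taken so far, which is $O(R^{2/3})$, plus twice the area swept about the origin from $a$ to $p_i$. The boundary of $P$ stays at distance $R+O(R^{1/3})$ from the origin, so twice this area is $R^2\varphi+O(R^{4/3})$. This gives the third condition and proves the claim.

**The recurrence.** For each $a$ in (7), set $F_0(a,0)=0$. For $i=1,\dots,N$ and each state $(p,s)$ admissible at step $i$, compute
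$$F_i(p,s)=\min\Bigl\{F_{i-1}(p,s),\ \ |u_i|+F_{i-1}\bigl(p-u_i,\ s-\det(p,u_i)-1\bigr)\Bigr\}.$$
All other entries are treated as $+\infty$. Choose the $a$ that minimizes $F_N(a,2k-2)$, trace back the corresponding subset, and output its polygon.

Every finite value $F_N(a,2k-2)$ is the perimeter of a convex polygon with exactly $k$ lattice points, so it is at least $L_k$. By the claim, it is at most $L_k$ for some $a$. Hence the output is optimal.

**Running time.** Store each $F_i$ as an array over the bounding box of the rectangle in (8), which has $O(R^{10/9})$ cells. Each lattice point of the rectangle holds one or two arrays indexed by $s$. The limits of these arrays need only be computed to within $O(1)$, rounding outward, since extra states do not affect correctness. This setup is cheaper than filling the arrays.

Each entry then takes constant time. The total is
$$O\bigl(\underbrace{R^{1/18}}_{\text{starting points}}\cdot\underbrace{R^{2/3}}_{\text{steps}}\cdot\underbrace{R^{20/9}}_{\text{states}}\bigr)=O(R^{53/18})=O(k^{53/36}).$$
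This proves **(e)** and completes the proof of the theorem. ∎
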